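\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\def\ld{\stackrel{{\rm LD}}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-self-affine tilings: a short proof]
{A short proof of Solomyak's theorem on pseudo-self-affine tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomyak showed that a pseudo-self-affine tiling of $\R^d$ with expansion
$\phi$ is mutually locally derivable with a self-affine tiling with expansion
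$\phi^k$, for all large $k$. We give a short proof from the definitions, which
also shows that one can take $k=1$. Each point $x$ is assigned a finite patch
that determines the tiling along the orbit $x,\phi x,\phi^2x,\ldots$, and the
new tiles are the regions on which this patch is constant.
\end{abstract}

\maketitle

\section{Introduction}

There are two common ways of saying that a tiling of $\R^d$ reproduces itself
under an expanding linear map $\phi$. In a {\em self-affine tiling}, the image
of each tile is an exact union of tiles, and the way it is cut up depends only
on the type of the tile. In a {\em pseudo-self-affine tiling}, boundaries need
not match; one asks only that some rule of bounded range turn the expanded
tiling back into the original one.

The second notion is due to N. Priebe Frank \cite{PF}. A conjecture of
E.~A.~Robinson, Jr. asserted that the two notions agree up to {\em mutual local
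derivability}, that is, up to a local recoding with a local inverse.
Priebe Frank and Solomyak \cite{PrSo} confirmed it for similitudes of the plane,
by redrawing tile boundaries. Solomyak \cite{Sol} then settled the general case.
He relabels the tiles, builds a substitution from generically chosen reference
points, proves that it is primitive, and solves the adjoint system of set
equations. That the solution gives a tiling is deduced from the theory of
substitution Delone sets of Lagarias and Wang \cite{LaWa} and a criterion of
Lee, Moody, and Solomyak \cite{LMS}. Both proofs replace $\phi$ by a high power,
as is pointed out in \cite[Sect.\,5.5]{SolSurvey}, and the theorem is applied in
that form in the recent work \cite{HKW}.

Here we prove the theorem directly, with no preliminary relabeling and no
appeal to outside results. The power of $\phi$ disappears as well; to our
knowledge, this is new. The idea is to run the local rule backwards. For a patch
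$Q$, let $W(Q)$ be the patch that the rule has to read, before expansion, in
order to produce $Q$. Start with the tiles containing $\phi^nx$ and apply $W$ to
them $n$ times. The resulting patches increase with $n$ and stay within a fixed
distance of $x$, so they stabilize at a patch $\Pi(x)$, and
$$
\Pi(x)=W(\Pi(\phi x)).
$$
Level sets of $\Pi$ are disjoint, and the identity says that $\phi$ maps each of
them onto a union of others. They give the new tiles, and the values of $\Pi$
give the labels.

The construction is modeled on Bowen's construction of Markov partitions
\cite[Ch.\,3]{Bowen}, in which an overlapping cover is obtained from
pseudo-orbits and then cut along its overlaps. In our setting the cover consists
of the sets $\{x:\ T\in\Pi(x)\}$, one for each tile $T$. Overlaps of self-similar
sets are removed by a different cutting procedure in the work of Bandt and
Barnsley \cite{BB}. Labeling a tile by a surrounding patch is the familiar device
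of collaring \cite{AP}, which is also used in \cite{Sol}. What is particular to
our argument is that the single patch $\Pi(x)$ provides the shape of a tile, its
collar, and its place in the substitution.


\section{Preliminaries}

Our definitions are those of \cite{Sol}. Throughout, $\phi$ is an {\em expanding}
linear map of $\R^d$: its eigenvalues lie outside the closed unit disk. Take
$\lam>1$ smaller than all their moduli. The norm
$|x|=\sum_{n\ge0}\lam^n\|\phi^{-n}x\|$, with $\|\cdot\|$ Euclidean, satisfies
\begin{equation}\label{eq-exp}
|\phi x|\ge\lam|x|,\qquad x\in\R^d.
\end{equation}
Distances are measured in this norm, and
$N_r(X)=\{y:\ \dist(y,X)\le r\}$.

A {\em tile} $T=(A,i)$ consists of a {\em support} $A=\supp T$, which is a
non-empty compact set equal to the closure of its interior, and a {\em label}
$i$. Translations and linear maps move supports and leave labels alone. A
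{\em tiling} is a set $\Tk$ of tiles whose supports cover $\R^d$, the supports of
distinct tiles having disjoint interiors. As part of the definition we require
that only finitely many labels occur, and that tiles with equal labels are
translates of each other. The tiles then have bounded diameters and contain balls
of a common radius, so a bounded set meets only finitely many of them.

A {\em patch} is a finite subset $P\subset\Tk$. Its support $\supp P$ is the
union of the supports of its tiles, and $\langle P\rangle$ denotes its class
under translation. The tiling has {\em finite local complexity} (FLC) if, for
each $r$, the patches whose support has diameter less than $r$ fall into finitely
many classes. It is {\em repetitive} if for each patch $P$ there is $r$ such that
every ball of radius $r$ contains the support of a patch $P+g\subset\Tk$. For a
bounded set $X$, let $[X]^{\Tk}$ be the patch of all tiles whose support meets
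$X$, and let $[x]^{\Tk}=[\{x\}]^{\Tk}$.

\begin{defi}[See \cite{BSJ}]\label{def-ld}
A tiling $\Tk_2$ is {\em locally derivable} from $\Tk_1$ with radius $R>0$,
written $\Tk_1\ld\Tk_2$, if for all $x,g\in\R^d$,
$$
[N_R(x+g)]^{\Tk_1}=[N_R(x)]^{\Tk_1}+g\ \Rightarrow\
[x+g]^{\Tk_2}=[x]^{\Tk_2}+g.
$$
Two tilings are {\em mutually locally derivable} (MLD) if each is locally
derivable from the other.
\end{defi}

\begin{defi}\label{def-sa}
Let $\Tk$ be a repetitive FLC tiling. It is {\em pseudo-self-affine with
expansion $\phi$} if $\phi\Tk\ld\Tk$. It is {\em self-affine with expansion
$\phi$} if one can assign a patch $\om(T)\subset\Tk$ to each $T\in\Tk$ so that

{\bf (i)} $\supp\om(T)=\phi(\supp T)$;

{\bf (ii)} $\om(T+g)=\om(T)+\phi g$ whenever $T$ and $T+g$ are both in $\Tk$.
\end{defi}

It is convenient to replace the equalities in Definition~\ref{def-ld} by
inclusions.

\begin{lemma}\label{lem-incl}
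{\bf (i)} If $[X]^{\Tk}+g\subset\Tk$, then $[X+g]^{\Tk}=[X]^{\Tk}+g$.

{\bf (ii)} $\Tk_1\ld\Tk_2$ with radius $R$ if and only if, for all $x,g\in\R^d$,
$$
[N_R(x)]^{\Tk_1}+g\subset\Tk_1\ \Rightarrow\ [x]^{\Tk_2}+g\subset\Tk_2.
$$
\end{lemma}

{\em Proof.} (i) The inclusion $\supset$ is clear. Let $x\in X$, and let
$T\in\Tk$ contain $x+g$. The patch $[x]^{\Tk}$ covers a neighborhood of $x$, so
$S+g$ meets the interior of $T$ for some $S\in[x]^{\Tk}$. Then the interiors of
$S+g$ and $T$ meet. Both tiles are in $\Tk$, hence $T=S+g$.

(ii) Apply (i) to both sides of the implication in Definition~\ref{def-ld}. \qed


\section{New results}

\begin{theorem}\label{thm-main}
Every pseudo-self-affine tiling $\Tk$ of $\R^d$ with expansion $\phi$ is MLD with
a tiling $\Tk'$ that is self-affine with expansion $\phi$, and with expansion
$\phi^k$ for every $k\ge1$.
\end{theorem}

This contains the main result of \cite{Sol}, Theorem 3.1 there, which provides
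such a tiling for each sufficiently large $k$. In particular, it can be used in
place of that result to obtain the description of pseudo-self-similar tilings by
derived Vorono\"{\i} families in \cite{PrSo,Sol}.

\medskip

\noindent{\bf Remark.} As in \cite{Sol}, the tiles of $\Tk'$ are not claimed to be
connected. Repetitivity of $\Tk$ is used only to show that $\Tk'$ is repetitive,
so the theorem remains true if this condition is dropped from
Definition~\ref{def-sa}.


\section{Proof of Theorem~\ref{thm-main}}

Let $\phi\Tk\ld\Tk$ with radius $R>0$, and let $D$ be the largest diameter of a
tile of $\Tk$. We abbreviate $[X]^{\Tk}$ to $[X]$.

\subsection{The window map.}
For a patch $Q\subset\Tk$ define
$$
W(Q)=[\phi^{-1}N_R(\supp Q)].
$$
The map $W$ takes patches to patches and preserves inclusion. The hypothesis
$\phi\Tk\ld\Tk$ enters the proof only through the next lemma.

\begin{lemma}\label{lem-W}
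If $W(Q)+g\subset\Tk$, then $Q+\phi g\subset\Tk$ and $W(Q+\phi g)=W(Q)+g$.
\end{lemma}

{\em Proof.} Let $z\in\supp Q$. The patch $[N_R(z)]^{\phi\Tk}$ is contained in
$\phi W(Q)$, so its translate by $\phi g$ is contained in $\phi\Tk$. By
Lemma~\ref{lem-incl}(ii), $[z]+\phi g\subset\Tk$. Every tile of $Q$ belongs to
some such $[z]$, which gives the first claim. The second is
Lemma~\ref{lem-incl}(i) for $X=\phi^{-1}N_R(\supp Q)$. \qed

\subsection{Iterating $W$.}
For $x\in\R^d$ put
$$
\Pi_n(x)=W^n([\phi^nx]),\qquad \Pi(x)=\bigcup_{n\ge0}\Pi_n(x).
$$
Thus $\Pi_0(x)=[x]$ and $\Pi_{n+1}(x)=W(\Pi_n(\phi x))$. Let
$C=(R+\lam D)/(\lam-1)$, so that $C=(C+R)/\lam+D$.

\begin{lemma}\label{lem-Pi}
For all $x,g\in\R^d$:

{\bf (i)} $\Pi(x)$ is a patch containing $[x]$, with support in $N_C(x)$;

{\bf (ii)} $\Pi(x)=W(\Pi(\phi x))$;

{\bf (iii)} if $\Pi(x)+g\subset\Tk$, then $\Pi(x+g)=\Pi(x)+g$.

\noindent Moreover,

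{\bf (iv)} every open ball contains an open ball on which $\Pi$ is constant.
\end{lemma}

{\em Proof.} (i) We have $\supp\Pi_0(x)\subset N_D(x)\subset N_C(x)$. If
$\supp\Pi_n(\phi x)\subset N_C(\phi x)$, then (\ref{eq-exp}) gives
$\supp\Pi_{n+1}(x)\subset N_{(C+R)/\lam+D}(x)=N_C(x)$. By induction, the bound
holds for all $n$ and $x$.

(ii) If $|\phi x-\phi y|\le R$, then $x\in\phi^{-1}N_R(\phi y)$, so
$[x]\subset W([\phi y])$. Using this for the points $\phi^nx,\phi^ny$ and applying
$W^n$, we get
\begin{equation}\label{eq-mono}
|\phi^{n+1}(x-y)|\le R\ \Rightarrow\ \Pi_n(x)\subset\Pi_{n+1}(y).
\end{equation}
The case $y=x$ shows that the patches $\Pi_n(x)$ increase. Their union is finite,
so $\Pi_n(x)=\Pi(x)$ for large $n$. Now take $n$ large in
$\Pi_{n+1}(x)=W(\Pi_n(\phi x))$.

(iii) It suffices to prove the same statement for each $\Pi_n$, for all $x$ and
$g$. For $n=0$ it is Lemma~\ref{lem-incl}(i). Suppose that it holds for $n$, and
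that $\Pi_{n+1}(x)+g\subset\Tk$. Lemma~\ref{lem-W} applies to $Q=\Pi_n(\phi x)$.
It gives $Q+\phi g\subset\Tk$, whence $\Pi_n(\phi x+\phi g)=Q+\phi g$, and then
$$
\Pi_{n+1}(x+g)=W(Q+\phi g)=W(Q)+g=\Pi_{n+1}(x)+g.
$$

(iv) By (i), the number of tiles in $\Pi(x)$ is bounded on the given ball. Choose
a point $x$ of the ball where it is largest, and $n$ with $\Pi(x)=\Pi_n(x)$. For
all $y$ near $x$ we have $\Pi(x)\subset\Pi(y)$ by (\ref{eq-mono}), and maximality
forces equality. \qed

\subsection{The new tiling.}
For a patch $P\subset\Tk$ let
$$
U_P=\Int\{x:\ \Pi(x)=P\},\qquad A_P=\overline{U_P},
$$
and let $\Pk$ be the set of patches $P$ with $U_P\ne\emptyset$. The open sets $U_P$
are pairwise disjoint, and their union is dense by Lemma~\ref{lem-Pi}(iv). By
Lemma~\ref{lem-Pi}(i) and passage to the closure,
\begin{equation}\label{eq-near}
x\in A_P\ \Rightarrow\ x\in\supp P\subset N_C(x).
\end{equation}
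In particular $A_P$ is compact, and as the closure of an open set it is the
closure of its interior. We define
$$
T_P=(A_P,\langle P\rangle),\qquad \Tk'=\{T_P:\ P\in\Pk\}.
$$
These tiles recur exactly where their patches do: for $P\in\Pk$ and $g\in\R^d$,
\begin{equation}\label{eq-key}
P+g\subset\Tk\ \Leftrightarrow\ T_P+g\in\Tk',\quad
\text{and in this case }\ T_P+g=T_{P+g}.
\end{equation}
Indeed, if $P+g\subset\Tk$, then Lemma~\ref{lem-Pi}(iii), used with $g$ and with
$-g$, gives $U_{P+g}=U_P+g$. Hence $P+g\in\Pk$ and $T_{P+g}=T_P+g$. Conversely, let
$T_P+g=T_Q$ with $Q\in\Pk$. The labels agree, so $Q=P+h$ for some $h$, and
$A_Q=A_P+h$ by what was just proved. Since $A_P$ is bounded and non-empty, $h=g$.

\begin{prop}\label{prop-mld}
$\Tk'$ is a repetitive FLC tiling, and it is MLD with $\Tk$.
\end{prop}

{\em Proof.} By (\ref{eq-near}), a bounded set meets only finitely many $A_P$. So
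the union of the $A_P$ is closed as well as dense, and equals $\R^d$. If $P\ne Q$,
then $U_P$ misses $A_Q$, so its closure $A_P$ misses $\Int A_Q$. There are finitely
many labels by (\ref{eq-near}) and FLC, and tiles with equal labels are translates
by (\ref{eq-key}). Thus $\Tk'$ is a tiling.

We check local derivability with Lemma~\ref{lem-incl}(ii). Suppose that
$[N_C(x)]+g\subset\Tk$ and $T_P\in[x]^{\Tk'}$. Then $P\subset[N_C(x)]$ by
(\ref{eq-near}), so $T_P+g\in\Tk'$ by (\ref{eq-key}). Hence $\Tk\ld\Tk'$. Next,
suppose that $[N_D(x)]^{\Tk'}+g\subset\Tk'$ and $T\in[x]$. By density, $\supp T$
contains a point $y$ of some $U_P$. Then $T_P\in[N_D(x)]^{\Tk'}$, so
$P+g\subset\Tk$ by (\ref{eq-key}). Since $T\in[y]\subset P$, we get $T+g\in\Tk$.
Hence $\Tk'\ld\Tk$.

Finally, given a patch $P'=\{T_{P_1},\ldots,T_{P_s}\}$ of $\Tk'$, let
$Q=P_1\cup\cdots\cup P_s$. By (\ref{eq-near}),
$\supp P'\subset\supp Q\subset N_C(\supp P')$, and by (\ref{eq-key}), $Q+g\subset\Tk$
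implies $P'+g=\{T_{P_1+g},\ldots,T_{P_s+g}\}\subset\Tk'$. So $\Tk'$ is repetitive.
If the diameter of $\supp P'$ is less than $r$, then $Q$ belongs to one of finitely
many classes, and each class accounts for finitely many classes
$\langle P'\rangle$, because $Q$ has finitely many subsets. So $\Tk'$ has FLC. \qed

\subsection{The substitution.}
For $P\in\Pk$ define
$$
\om(T_P)=\{T_Q:\ Q\in\Pk,\ W(Q)=P\}.
$$

\begin{prop}\label{prop-sub}
The map $\om$ satisfies conditions {\rm (i)} and {\rm (ii)} of
Definition~\ref{def-sa} for the tiling $\Tk'$.
\end{prop}

{\em Proof.} (i) By Lemma~\ref{lem-Pi}(ii), $\Pi$ takes the value $W(Q)$ on the
open set $\phi^{-1}U_Q$. Therefore
$$
U_Q\subset\phi U_{W(Q)},\qquad Q\in\Pk.
$$
If $W(Q)=P$, this gives $A_Q\subset\phi A_P$, so $\om(T_P)$ is a patch with support
in $\phi A_P$. If $W(Q)\ne P$, it shows that the open set $\phi U_P$ misses $U_Q$,
and hence misses $A_Q$. As $\Tk'$ covers $\R^d$, the closed set $\supp\om(T_P)$
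must contain $\phi U_P$, and so it equals $\phi A_P$.

(ii) Let $T_P+g\in\Tk'$. By (\ref{eq-key}), $P+g\subset\Tk$ and $T_P+g=T_{P+g}$. For
$T_Q\in\om(T_P)$, Lemma~\ref{lem-W} gives $Q+\phi g\subset\Tk$ and
$W(Q+\phi g)=P+g$. Using (\ref{eq-key}) again,
$T_Q+\phi g=T_{Q+\phi g}\in\om(T_P+g)$. Thus $\om(T_P)+\phi g\subset\om(T_P+g)$, and
the same argument for $T_{P+g}$ and $-g$ gives the opposite inclusion. \qed

\medskip

By Propositions~\ref{prop-mld} and~\ref{prop-sub}, $\Tk'$ is MLD with $\Tk$ and is
self-affine with expansion $\phi$. The iterates
$\om^{k+1}(T)=\bigcup_{S\in\om^k(T)}\om(S)$ inherit conditions (i) and (ii) by
induction, with $\phi^{k+1}$ in place of $\phi$. This proves
Theorem~\ref{thm-main}. \qed


\end{document}
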